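\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\MNP}{\textsc{MAX NP}}
\newcommand{\MSNP}{\textsc{MAX SNP}}
\newcommand{\MINF}{\ensuremath{\textsc{MIN F}^+\Pi_1}}
\newcommand{\MSAT}{\textsc{Max 3Sat}}
\newcommand{\HS}{\textsc{Hitting Set}}
\newcommand{\VC}{\textsc{Vertex Cover}}
\newcommand{\FVS}{\textsc{Feedback Vertex Set}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Enc}{Enc}

\title{Kernel Size and the Closures of MAX SNP}
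\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Kratsch (STACS 2009) asked whether polynomial kernels survive when \MSNP{} is closed under restricted approximation-preserving reductions. We answer this question. An NP optimization problem has an error-preserving reduction to \MSAT{} with $\tO(\opt^e)$ clauses if and only if it is constant-factor approximable and has a solution-lifting compression of size $\tO(k^e)$. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, the best exponent is exactly $d$ for $d$-\HS{} and exactly $2$ for \FVS. Under the same assumption, \VC{} has no L-reduction to any problem in \MSNP, and \MINF{} has no complete problem under L-reductions. Lifting is essential: unless $\mathrm{coNP}\subseteq\mathrm{AM}$, ordinary polynomial kernels are not preserved even by L-reductions.
\end{abstract}

\section{Introduction}

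Many problems in APX, the class of constant-factor approximable NP optimization problems, have polynomial kernels. Kratsch~\cite{Kratsch} gave a syntactic reason for this by kernelizing every problem in \MINF{} and \MNP. His theorems do not cover \FVS, and no theorem of this kind can cover \textsc{Bin Packing}. Which part of APX has polynomial kernels? Can it be reached from \MSNP{} by reductions? What does the exponent of a kernel mean in terms of approximation?

Khanna et al.~\cite{Khanna} proved that every polynomially bounded problem in APX reduces to \MSAT{} by an E-reduction, which preserves the relative error up to a constant factor. This closure is too large, because it contains \textsc{Bin Packing}. Kratsch therefore closed his paper by asking whether restricted versions of such reductions preserve polynomial kernelizability or fixed-parameter tractability.

\vskip5pt
\noindent\textbf{Our work:} We restrict a reduction by bounding the optimum of its output in terms of the optimum of its input. We call this bound the \emph{blow-up}. On the side of kernelization we consider \emph{lifting compressions}, from which solutions can be translated back. Their definition makes no reference to approximation algorithms. We prove the following.

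\begin{enumerate}
\item A problem has an E-reduction to \MSAT{} with blow-up $\tO(k^e)$ if and only if it lies in APX and has a lifting compression of size $\tO(k^e)$ (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). For polynomially bounded problems in APX, computable blow-up corresponds in the same way to finding solutions in fixed-parameter time.
\item The resulting exponents are those of Table~\ref{table}. They separate problems that are equivalent under unrestricted E-reductions. In particular, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, there is no L-reduction from \VC{} to a problem in \MSNP{} (Corollary~\ref{cor:L}).
\item For ordinary kernels the answer to Kratsch's question is negative. Some problem L-reduces to \MSAT{} and yet has no polynomial kernel, unless $\mathrm{coNP}\subseteq\mathrm{AM}$ (Theorem~\ref{thm:sep}).
\end{enumerate}

These are structural results, obtained by combining known tools. They give no smaller kernel for any particular problem. They also make no progress on two harder questions about such kernels: whether $d$-\HS{} has a kernel with $O(k)$ elements, and how to exclude adaptive Turing kernels.

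\begin{table}[t]
\centering
\begin{tabular}{|l|c|}
\hline
 & Best exponent of the blow-up\\
\hline
Problems in \MSNP & at most $1$\\
\VC & $2$\\
\FVS & $2$\\
$d$-\HS{} for $d\ge2$ & $d$\\
Problems in \MINF{} or \MNP & finite\\
\textsc{Bin Packing} & no bound on the blow-up\\
\hline
\end{tabular}
\caption{\label{table}The cost of an E-reduction to \MSAT. The best exponent is understood as an infimum. The lower bounds assume $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$.}
\end{table}

\vskip5pt
\noindent\textbf{Related work:} Cai and Chen~\cite{CaiChen} proved fixed-parameter tractability for \MSNP{} and \MINF. Dell and van Melkebeek~\cite{DvM} showed that the exponent $d$ is optimal for $d$-\HS, even for interactive protocols, and they derived lower bounds on the size of PCPs. Our lower bounds on the blow-up are short deductions from their theorem. The exponent concerns the total size of a kernel. The number of elements can be much smaller, as Sheng and Xiao recently showed~\cite{ShengXiao}.

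Lokshtanov et al.~\cite{LPRS} introduced kernels that come with a solution-lifting algorithm and an objective capped at the parameter. Our lifting compressions are a variant of their $1$-approximate compressions, with additive error and with circuits as the target. The reduction in Section~\ref{sec:char} follows the idea of Khanna et al.~\cite{Khanna} of applying a PCP to the objective function. To preserve the exponent we use a single short assignment tester~\cite{BSS,Dinur} for all values of the objective. The proof in Section~\ref{sec:sep} adapts Sivakumar's idea~\cite{Sivakumar} of recovering a unique witness from short lists of candidates for its hash values.

\vskip5pt
\noindent\textbf{L-reductions and \MSNP:} Papadimitriou and Yannakakis~\cite{PY} introduced L-reductions together with \MSNP. They showed that every problem in \MSNP{} lies in APX and L-reduces to \MSAT. They also showed that \VC{} on graphs of bounded degree is equivalent to \MSAT{} under L-reductions. Our second result says that the degree bound cannot be dropped. Other limitations of L-reductions were studied by Crescenzi et al.~\cite{CKST}.

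\vskip5pt
Section~\ref{sec:prelim} fixes the definitions and states the results that we use. Section~\ref{sec:char} proves the characterization, and Section~\ref{sec:exp} determines the exponents. Section~\ref{sec:sep} treats ordinary kernels. Open problems are collected in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Optimization problems and reductions:} An instance $x$ of an NP optimization problem $\Q$ has solutions $y$ of length polynomial in $|x|$. In polynomial time one can find some solution, test feasibility, and compute the value $\val(x,y)\in\mathbb N$. We assume $\opt(x)\ge1$. For the concrete problems below, the instances with optimum $0$ or without a solution are easily recognized, and we discard them. The problem is \emph{polynomially bounded} if all values are bounded by a polynomial in $|x|$.

The \emph{error} of a solution is
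\[
\err(x,y)=\frac{|\opt(x)-\val(x,y)|}{\min\{\opt(x),\val(x,y)\}},
\]
which is infinite if the denominator is zero. A \emph{$\rho$-approximation} has error at most $\rho-1$. The class APX consists of the problems with a polynomial-time $\rho$-approximation for some constant $\rho$, which we take to be an integer.

\begin{defi}[Reductions]
A \emph{reduction} from $\Q$ to $\Q'$ is a pair $(f,g)$ of polynomial-time functions. The function $f$ maps an instance $x$ of $\Q$ to an instance $x'$ of $\Q'$. The function $g$ maps $x$ and a solution $y'$ of $x'$ to a solution $y$ of $x$.

\noindent(a) The reduction has \emph{blow-up} $h$, for a nondecreasing function $h$, if $\opt(x')\le h(\opt(x))$.

\noindent(b) It is \emph{exact} if $y$ is optimal whenever $y'$ is.

\noindent(c) It is an \emph{E-reduction} if $\err(x,y)\le\beta\err(x',y')$ for a constant $\beta$.

\noindent(d) It is an \emph{L-reduction} if it has linear blow-up and, for a constant $\beta$,
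\[
|\opt(x)-\val(x,y)|\le\beta\,|\opt(x')-\val(x',y')|.
\]
\end{defi}

E-reductions and L-reductions are exact, and both kinds compose. The definition in~\cite{Khanna} also requires $\opt(x')\le\mathrm{poly}(|x|)\cdot\opt(x)$, which is automatic for the target \MSAT.

An instance of \MSAT{} is a list of $m$ clauses with one to three literals each, with repetitions allowed. An assignment that satisfies at least $m/2$ clauses can be found in polynomial time. So, up to a factor of two, the blow-up of a reduction to \MSAT{} bounds the number of clauses.

\begin{remark}\label{rem:LE}
If $\Q\in\mathrm{APX}$ has an L-reduction to \MSAT, then it has an E-reduction with linear blow-up. To see this, let $g$ return the better of its own solution and a $\rho$-approximation. An assignment that misses the optimum by $D$ clauses then gives error at most $\rho\beta D/\opt(x)=O(D/m)$, while its own error is at least $D/m$.
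\end{remark}

\noindent\textbf{Parameterized complexity:} The \emph{standard parameterization} of $\Q$ asks, given $(x,k)$, whether $\opt(x)\ge k$ for a maximization problem, or whether $\opt(x)\le k$ for a minimization problem. The parameter is $k$. A \emph{polynomial compression} maps $(x,k)$ in polynomial time to a string of length polynomial in $k$ that determines the answer. Polynomial kernels are a special case.

Circuits have fan-in two, and their size counts inputs, gates and outputs. For a circuit $C$ with several output bits, the \emph{score} $\sigma(y)$ of an input $y$ is the fraction of outputs that equal $1$. The maximum score is $\sigma^*$. We write $[a]_k=\min\{a,k\}$ and $\tO(N)=N(\log N)^{O(1)}$.

\begin{defi}[Lifting compression]\label{def:lift}
A \emph{lifting compression} of $\Q$ of size $h$ consists of a constant $\beta$ and two polynomial-time algorithms. The first maps $x$ and an integer $k\ge1$ to a circuit $C$ of size at most $h(k)$. The second maps $x$, $k$ and an input $y$ of $C$ to a solution $\hat y$ of $x$ such that
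\begin{equation}\label{eq:lift}
\bigl|\,[\opt(x)]_k-[\val(x,\hat y)]_k\,\bigr|\le\beta k\,(\sigma^*-\sigma(y)).
\end{equation}
\end{defi}

An input of maximum score thus reveals $[\opt(x)]_k$, and it lifts to an optimal solution if $\opt(x)<k$. If a solution $\hat y$ with $[\val(x,\hat y)]_k=[\opt(x)]_k$ is already known, the compression can output a circuit of constant size and ignore its input. We call this the \emph{trivial output}.

\begin{example}[\MSAT]\label{ex:sat}
If a formula has $m\ge2k$ clauses, we can satisfy $k$ of them and give the trivial output. Otherwise we take the circuit with one output per clause. It has size $O(k)$ and satisfies~\eqref{eq:lift} with $\beta=2$.
\end{example}

The next lemma turns a kernel that keeps track of solutions into a lifting compression.

\begin{lem}\label{lem:eval}
Let $\Q$ be polynomially bounded. Suppose that from $(x,k)$ one can compute in polynomial time either a trivial output or a circuit of size $N(k)$ that rejects each input $y$ or assigns it a number $v(y)$. Give rejected inputs the worst value, namely $\infty$ for minimization and $0$ for maximization. Assume the following.
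\begin{enumerate}
\item From an accepted input $y$ one can compute in polynomial time a solution whose value is at least as good as $v(y)$.
\item The best value $v^*$ of an input satisfies $[v^*]_k=[\opt(x)]_k$.
\end{enumerate}
Then $\Q$ has a lifting compression of size $O(N(k)+k\log 2k)$, where $N$ is taken nondecreasing.
\end{lem}

\begin{proof}
If $k$ exceeds the polynomial bound on the values, lower it to that bound. Inequality~\eqref{eq:lift} for the smaller $k$ implies it for the larger one.

Add $k$ outputs to the circuit. For minimization, output $j$ indicates that $v(y)\le k-j$, so that $k\sigma(y)=k-[v(y)]_k$. For maximization, it indicates that $v(y)\ge j$, so that $k\sigma(y)=[v(y)]_k$. Lift accepted inputs as in (1), and lift rejected inputs to an arbitrary solution. By (2), inequality~\eqref{eq:lift} holds with $\beta=1$.
\end{proof}

\noindent\textbf{Assignment testers, codes and protocols:} We use the following four published results.

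\begin{thm}[Short assignment testers; Dinur~{\cite[Section 9]{Dinur}}, building on~\cite{BSS}]\label{thm:tester}
There are a constant $\varepsilon>0$ and a polynomial-time algorithm that maps a satisfiable circuit $\Phi$ of size $N$, with input variables $X$, to a 3-CNF formula $\psi$ with $\tO(N)$ clauses over $X$ and further variables, such that the following hold.
\begin{enumerate}
\item Every satisfying assignment of $\Phi$ extends to a satisfying assignment of $\psi$.
\item An assignment that violates a fraction $v$ of the clauses of $\psi$ agrees with some satisfying assignment of $\Phi$ on all but at most $v|X|/\varepsilon$ variables of $X$.
\end{enumerate}
\end{thm}

Dinur states this for binary constraints over a fixed alphabet. Replacing each constraint by a bounded number of clauses only changes the constants.

\begin{thm}[Spielman~\cite{Spielman}]\label{thm:code}
There are constants $c$ and $0<\delta\le1$ and codes $\Enc\colon\{0,1\}^N\to\{0,1\}^{cN}$ with polynomial-time constructible encoding circuits of size $O(N)$, such that up to $\delta N$ errors can be corrected in polynomial time.
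\end{thm}

In an \emph{oracle communication protocol}, a polynomial-time player holds the input and talks to an unbounded player who does not see it. At the end the first player must know the answer. The \emph{cost} is the number of bits sent by the first player.

\begin{thm}[Dell and van Melkebeek~\cite{DvM}]\label{thm:dvm}
Let $d\ge2$ and $\eta>0$. If a protocol of cost $O(n^{d-\eta})$ decides whether a $d$-uniform hypergraph on $n$ vertices has a hitting set of a given size, then $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{thm}

\begin{thm}[Valiant and Vazirani~\cite{VV}]\label{thm:vv}
A randomized polynomial-time algorithm maps a formula on $n$ variables to a circuit $B$ with the following properties. If the formula is unsatisfiable, so is $B$. Otherwise $B$ has exactly one satisfying input with probability $\Omega(1/n)$.
\end{thm}

\section{Lifting compressions and reductions to \MSAT}\label{sec:char}

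We first show that maximizing the score of a circuit reduces to \MSAT{} at nearly linear cost, with the error preserved at every scale. The formula tests an encoded input together with the claimed outputs, and it rewards each claimed output equal to $1$. The tester is weighted so that false claims never pay.

\begin{lem}\label{lem:pcp}
There is a constant $\gamma$ with the following property. From a circuit $C$ of size $N$ one can compute in polynomial time a 3-CNF formula $\varphi$ with $m=\tO(N)$ clauses. From any assignment $z$ of $\varphi$ one can compute in polynomial time an input $y$ of $C$ with
\[
\sigma^*-\sigma(y)\le\gamma\cdot\frac{\opt(\varphi)-\val(\varphi,z)}{m}.
\]
\end{lem}

\begin{proof}
Add unused inputs so that $C$ has $N$ inputs. Let $M\le N$ be the number of outputs. Let $R(y)$ be the output vector of $C$ on $y$, with each bit repeated $\lceil N/M\rceil$ times. Its length $\ell$ satisfies $N\le\ell\le2N$, and the fraction of its bits that equal $1$ is $\sigma(y)$.

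Let $\Phi$ be the circuit that accepts $(y,w,u)$ if and only if $w=\Enc(y)$ and $u=R(y)$. It has size $O(N)$ and at most $(c+3)N$ inputs. Let $\psi$ be the formula of Theorem~\ref{thm:tester} for $\Phi$, and let $t=\tO(N)$ be its number of clauses.

Put $\lambda=2(c+3)/\varepsilon$. The formula $\varphi$ has two parts.
\begin{itemize}
\item It contains $\lceil t/\ell\rceil$ copies of each unit clause $(u_j)$, for $j=1,\dots,\ell$. Their total number $B$ satisfies $t\le B\le t+\ell$.
\item It contains $\lceil\lambda B/t\rceil$ copies of $\psi$. Their total number of clauses $A$ satisfies $\lambda B\le A\le(\lambda+1)B$.
\end{itemize}
Hence $m=A+B\le(\lambda+2)B=\tO(N)$. Applying Theorem~\ref{thm:tester}(1) to an input of maximum score gives $\opt(\varphi)\ge A+\sigma^*B$.

Now let $z$ be any assignment. Let $v$ be the fraction of clauses of $\psi$ that it violates, and let $\mu$ be the fraction of the variables $u_j$ that it sets to $1$. Then $\val(\varphi,z)=(1-v)A+\mu B$, and so
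\[
D:=\frac{\opt(\varphi)-\val(\varphi,z)}{B}\ge\lambda v+\sigma^*-\mu .
\]
By Theorem~\ref{thm:tester}(2) there is an input $y_0$ such that $z$ differs from $(y_0,\Enc(y_0),R(y_0))$ in at most $(\lambda v/2)N$ positions. Since $\ell\ge N$, this gives $\mu\le\sigma(y_0)+\lambda v/2$. Therefore
\begin{equation}\label{eq:D}
D\ge\frac{\lambda v}{2}+\bigl(\sigma^*-\sigma(y_0)\bigr),
\end{equation}
and both terms on the right are nonnegative.

We obtain $y$ by decoding the block $w$ of $z$. If decoding fails, $y$ is arbitrary. Suppose that $D\le\delta$. By~\eqref{eq:D} the block $w$ has at most $\delta N$ errors, so $y=y_0$ and $\sigma^*-\sigma(y)\le D$. If $D>\delta$, then $\sigma^*-\sigma(y)\le1<D/\delta$. In both cases $\sigma^*-\sigma(y)\le D/\delta$, and the lemma holds with $\gamma=(\lambda+2)/\delta$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\Q$ be an NP optimization problem and let $h\ge1$ be nondecreasing.

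\noindent{\rm(a)} If $\Q$ has an E-reduction to \MSAT{} with blow-up $h$, then $\Q\in\mathrm{APX}$ and $\Q$ has a lifting compression of size $O(h(O(k)))$.

\noindent{\rm(b)} If $\Q\in\mathrm{APX}$ has a lifting compression of size $h$, then $\Q$ has an E-reduction to \MSAT{} with blow-up $\tO(h(O(k)))$.
\end{thm}

\begin{proof}
(a) Let $(f,g)$ be the reduction and $\beta$ its constant. An assignment that satisfies half of the clauses has error at most $1$. Applying $g$ to it gives a $\rho$-approximation for $\Q$, with $\rho=1+\lceil\beta\rceil$. Thus $\Q\in\mathrm{APX}$.

Given $(x,k)$, compute such a solution and let $a$ be its value. If $a\ge\rho k$, then both $a$ and $\opt(x)$ are at least $k$, and we give the trivial output.

Otherwise $\opt(x)<\rho^2k$, so $\varphi=f(x)$ has at most $2h(\rho^2k)$ clauses. Output the circuit that has one output for each clause of $\varphi$. To lift an input $y$, let $z$ be the better of $y$ and an assignment of score at least $1/2$, and put $\hat y=g(x,z)$. We have
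\[
\err(\varphi,z)=\frac{\sigma^*-\sigma(z)}{\sigma(z)}\le2(\sigma^*-\sigma(y)).
\]
It follows that
\[
|\opt(x)-\val(x,\hat y)|\le\opt(x)\cdot\err(x,\hat y)\le2\beta\rho^2k\,(\sigma^*-\sigma(y)).
\]
Capping both numbers at $k$ cannot increase their distance, so~\eqref{eq:lift} holds.

(b) Given $x$, compute a $\rho$-approximation. Let $a$ be its value and put $k=\rho a$. Then $a\le k$ and $\opt(x)\le k\le\rho^2\opt(x)$. Compress $(x,k)$ to a circuit $C$, and let $f(x)$ be the formula $\varphi$ of Lemma~\ref{lem:pcp}. It has $m=\tO(h(\rho^2\opt(x)))$ clauses.

Given an assignment $z$ of $\varphi$, compute an input $y$ by Lemma~\ref{lem:pcp} and lift it to $\hat y$. Let $g(x,z)$ be the better of $\hat y$ and the $\rho$-approximation, and let $b$ be its value.

For minimization we have $\opt(x)\le b\le[\val(x,\hat y)]_k$, because $b\le a\le k$. For maximization we have $[\val(x,\hat y)]_k\le b\le\opt(x)$. In both cases~\eqref{eq:lift} yields $|\opt(x)-b|\le\beta k(\sigma^*-\sigma(y))$. Moreover $\min\{\opt(x),b\}\ge\opt(x)/\rho$. Hence
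\[
\err(x,g(x,z))\le\beta\rho^3(\sigma^*-\sigma(y))
\le\beta\rho^3\gamma\,\frac{\opt(\varphi)-\val(\varphi,z)}{m}
\le\beta\rho^3\gamma\,\err(\varphi,z).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:main}
Let $\Q$ be an NP optimization problem.

\noindent{\rm(a)} For every $e\ge1$, the problem $\Q$ has an E-reduction to \MSAT{} with blow-up $\tO(k^e)$ if and only if $\Q\in\mathrm{APX}$ and $\Q$ has a lifting compression of size $\tO(k^e)$.

\noindent{\rm(b)} The closure of \MSNP{} under E-reductions with polynomial blow-up consists exactly of the problems in APX that have a lifting compression of polynomial size.

\noindent{\rm(c)} Let $\Q\in\mathrm{APX}$ be polynomially bounded. Then $\Q$ has an E-reduction to \MSAT{} with computable blow-up if and only if its standard parameterization has a fixed-parameter algorithm that returns a solution on yes-instances.
\end{cor}

\begin{proof}
Part (a) is immediate from Theorem~\ref{thm:main}. Part (b) follows from (a) and Remark~\ref{rem:LE}, since \MSAT{} lies in \MSNP{} and every problem in \MSNP{} L-reduces to it.

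For (c), a reduction with computable blow-up gives a lifting compression of computable size. Apply it with parameter $k+1$, maximize the score by exhaustive search, and lift. This is the required algorithm.

Conversely, suppose that an algorithm runs in time $F(k)|x|^c$, with $F$ computable and nondecreasing. We may assume that $k$ is at most the polynomial bound on the values. Given $(x,k)$, run the algorithm for each threshold $j\le k$, for at most $|x|^{c+1}$ steps each. If all runs finish, we know a solution of optimal capped value and give the trivial output. Otherwise $|x|<F(k)$. Then the circuit that checks and evaluates a candidate solution of $x$ has size polynomial in $F(k)$. Lemma~\ref{lem:eval} and Theorem~\ref{thm:main}(b) finish the proof.
\end{proof}

\begin{remark}
\textsc{Bin Packing} has no exact reduction to \MSAT{} with any bound on the blow-up, unless $\mathrm P=\mathrm{NP}$. Its instances with optimum $2$ would be mapped to formulas of constant size, and these can be solved by exhaustive search.
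\end{remark}

\section{Exponents for \MINF{} and \FVS}\label{sec:exp}

We now place the problems considered in~\cite{Kratsch} in this hierarchy. A problem in \MINF{} asks for a smallest relation $S$ that satisfies a universal first-order formula in conjunctive normal form in which $S$ occurs only positively. We write $s\ge1$ for the largest number of occurrences of $S$ in a clause. A problem in \MNP{} asks for relations that maximize the number of tuples satisfying an existential first-order formula. Both classes lie in APX~\cite{KT,PY}, and so does \FVS~\cite{BBF}.

\begin{prop}\label{prop:upper}
Every problem in \MINF{} has a lifting compression of size $\tO(k^s)$. Every problem in \MNP{} has one of polynomial size. \FVS{} has one of size $\tO(k^2)$.
\end{prop}

\begin{proof}
In each case we check that a known kernel meets the conditions of Lemma~\ref{lem:eval}.

\smallskip\noindent(I.) Let $\Q\in\MINF$. By~\cite[Section 3]{Kratsch}, the feasible relations of an instance are the hitting sets of a polynomial-time computable hypergraph $\h$ whose edges have size at most $s$. The kernel given there deletes one edge of a sunflower with $k+2$ edges, and repeats this until $O(k^s)$ edges remain. A set of size at most $k$ that hits the other $k+1$ edges of such a sunflower hits its core, and hence the deleted edge. So the resulting hypergraph $\h^*$ has the same hitting sets of size at most $k$ as $\h$.

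The circuit reads a set of non-isolated vertices of $\h^*$. It rejects unless the set has size at most $k$ and hits every edge of $\h^*$. Otherwise it outputs the size of the set. This circuit has size $\tO(k^s)$.

\smallskip\noindent(II.) Let $\Q\in\MNP$. The algorithm of~\cite[Section 4]{Kratsch} either finds a solution of value at least $k$, which allows the trivial output, or computes a substructure of size polynomial in $k$. Every solution on the substructure has at least the same value on the original structure.

The exchange argument in that proof replaces the witnesses of $k$ satisfied tuples by witnesses inside the substructure. It uses $k$ only as an upper bound on the number of tuples, so it applies to any $j\le k$ tuples. Thus both structures have the same optimum after capping at $k$. The circuit evaluates the objective on the substructure.

\smallskip\noindent(III.) Thomass\'e's kernel for \FVS{} (see~\cite{Thomasse} and~\cite[Section 9.1]{Cygan}) either determines that $\opt(G)>k$, which allows the trivial output, or returns a loopless multigraph $G'$ with $O(k^2)$ vertices and edges and a parameter $k'\le k$. Its rules are of two kinds. Some remove a vertex that lies in every solution within the current budget, and lower the budget by one. The others keep the optimum unchanged and produce a graph whose feedback vertex sets are feedback vertex sets of the previous graph. Hence a solution of $G'$ of size $j$ lifts to a solution of $G$ of size $j+k-k'$. Moreover, if $\opt(G)\le k$ then $\opt(G)=\opt(G')+k-k'$.

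The circuit reads a vertex set $Y$ of $G'$ and a rank of $O(\log k)$ bits for each vertex. It accepts if, in $G'-Y$, every vertex has at most one edge to vertices of equal or higher rank. It then outputs $|Y|+k-k'$. Suitable ranks exist when $G'-Y$ is a forest: repeatedly remove a vertex of degree at most one. They do not exist otherwise, as a vertex of minimum rank on a cycle shows. The circuit has size $\tO(k^2)$.
\end{proof}

The lower bound needs only that optimal solutions are mapped to optimal solutions.

\begin{thm}\label{thm:lower}
Let $d\ge2$ and $a,b>0$. Suppose that $d$-\HS{} has an exact reduction with blow-up $O(k^a)$ to a problem that has a lifting compression of size $\tO(k^b)$. If $ab<d$, then $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{thm}

\begin{proof}
We describe an oracle communication protocol. The first player holds a hypergraph on $n$ vertices, whose optimum is at most $n$. She applies the reduction and obtains an instance $x'$ with $\opt(x')<K$, for a known integer $K=O(n^a)$. She compresses $(x',K)$ and sends the circuit, which takes $\tO(n^{ab})$ bits.

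The second player returns an input of maximum score. By~\eqref{eq:lift}, it lifts to an optimal solution of $x'$. By exactness, that solution is mapped to a minimum hitting set. The first player now knows the optimum, and Theorem~\ref{thm:dvm} applies.
\end{proof}

\begin{cor}\label{cor:L}
Assume $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$, and let $d\ge2$.

\noindent{\rm(a)} The problem $d$-\HS{} has an E-reduction to \MSAT{} with blow-up $\tO(k^d)$, and for every $\eta>0$ it has none with blow-up $O(k^{d-\eta})$. The same holds for \FVS{} with exponent $2$.

\noindent{\rm(b)} Neither \VC{} nor \FVS{} has an L-reduction to a problem in \MSNP.

\noindent{\rm(c)} There is no L-reduction from $(d+1)$-\HS{} to $d$-\HS, and \MINF{} has no complete problem under L-reductions.
\end{cor}

\begin{proof}
\VC{} is $2$-\HS, and it L-reduces to \FVS: for every edge $uv$, add a new vertex adjacent to $u$ and $v$. Every vertex cover is a feedback vertex set of the new graph. Every feedback vertex set becomes a vertex cover when each new vertex is replaced by one of its neighbors.

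The upper bounds in (a) follow from Proposition~\ref{prop:upper} and Corollary~\ref{cor:main}. The lower bounds follow from Theorem~\ref{thm:lower} with $b=1$, by Example~\ref{ex:sat}.

For (b), compose a supposed reduction with an L-reduction to \MSAT. The result is exact and has linear blow-up, so Theorem~\ref{thm:lower} applies with $a=b=1$.

For (c), apply Theorem~\ref{thm:lower} with $a=1$. By Proposition~\ref{prop:upper}, a problem in \MINF{} has a lifting compression of size $\tO(k^s)$. So $(s+1)$-\HS, which lies in \MINF, does not L-reduce to it. For $d$-\HS{} we have $s=d$.
\end{proof}

\section{L-reductions do not preserve ordinary kernels}\label{sec:sep}

A reduction to \MSAT{} lets us decide the standard parameterization after solving one small instance and inspecting the lifted solution. We now show that this inspection cannot be avoided. In the following problem a small hard part determines an address, and the optimum depends on the entry of a large table at that address.

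For single-output circuits $C_1,\dots,C_t$ on disjoint inputs, let $\varphi$ be the usual 3-CNF formula with a variable for each input and each gate. It contains clauses stating that each gate is evaluated correctly, and one unit clause for each output. Let $m\ge t$ be its number of clauses.

\begin{defi}[\textsc{Table Lookup}]
An instance consists of circuits $C_1,\dots,C_t$ and a function $T\colon\{0,1\}^t\to\{0,1\}$, given as a table of $2^t$ bits. A solution is a tuple $y=(y_1,\dots,y_t)$ of inputs to the circuits. With $b(y)=(C_1(y_1),\dots,C_t(y_t))$, the objective is to maximize
\[
m+2|b(y)|+T(b(y)),
\]
where $|b|$ is the number of ones in $b$.
\end{defi}

Let $b^*\in\{0,1\}^t$ indicate which circuits are satisfiable. Every $b(y)$ is coordinatewise at most $b^*$, and a missing one costs more than the table can return. So the optimum is $m+2|b^*|+T(b^*)$.

\begin{lem}\label{lem:Lred}
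\textsc{Table Lookup} has a reduction to \MSAT{} that is both an L-reduction and an E-reduction.
\end{lem}

\begin{proof}
Map an instance to $\varphi$. Map an assignment $z$ of $\varphi$ to the inputs $y$ that it contains. The blow-up is linear, since $\opt(\varphi)\le m$ and every solution has value at least $m$.

Each unsatisfiable circuit forces one violated clause, and a correct evaluation of the gates violates no other clause. So $\opt(\varphi)=m-(t-|b^*|)$. Suppose that $z$ misses this optimum by $D$. Then at most $D$ satisfiable circuits have a violated clause, and hence $|b(y)|\ge|b^*|-D$.

If $D=0$, then $b(y)=b^*$ and $y$ is optimal. Otherwise $y$ loses at most $2D+1\le3D$. Its error is therefore at most $3D/m\le3\err(\varphi,z)$.
\end{proof}

For the rest of the section, suppose that the standard parameterization of \textsc{Table Lookup} has a polynomial compression. Choose a constant $c$ such that its output has length at most $k^c$ for all $k\ge2$.

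\begin{defi}
Fix circuits $C_1,\dots,C_t$. The \emph{digest} of a table $T$ is the list of the compressions of the instance $(C_1,\dots,C_t,T)$ for the parameters $k=m+1,m+3,\dots,m+2t+1$. A \emph{refutation} of $b\in\{0,1\}^t$ is a pair of tables $T,T'$ that have the same digest and satisfy $T(b)\ne T'(b)$.
\end{defi}

A refutation can be checked in time polynomial in $m$ and $2^t$.

\begin{lem}\label{lem:refute}
The vector $b^*$ has no refutation. At most $(t+1)((4m)^c+1)$ vectors have no refutation.
\end{lem}

\begin{proof}
The optimum is at least $m+2|b^*|+1$ if and only if $T(b^*)=1$. This parameter occurs in the digest, so tables with the same digest agree at $b^*$.

Let $U$ be the set of vectors without a refutation. Tables with the same digest agree on $U$, so there are at least $2^{|U|}$ digests. On the other hand, a digest consists of $t+1$ strings of length at most $(4m)^c$. Hence there are at most $2^{(t+1)((4m)^c+1)}$ digests.
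\end{proof}

We use refutations to shorten lists of candidates for a unique satisfying input.

\begin{lem}\label{lem:unique}
There is a nondeterministic polynomial-time algorithm that accepts every unsatisfiable circuit and rejects every circuit with exactly one satisfying input.
\end{lem}

\begin{proof}
Let $B$ be a circuit of size $n$ with $r\le n$ inputs. We may assume that $n$ is large. Put $t=\lceil(2c+1)\log_2n\rceil$.

For $j\le r$ and a $t\times j$ matrix $H$ over $\mathbb F_2$, define
\[
C_i(y)=B(y)\wedge(Hy_{\le j})_i\qquad(i=1,\dots,t),
\]
where $y_{\le j}$ is the prefix of $y$ of length $j$, and each $C_i$ has its own copy of the inputs. These circuits have size $O(n)$, so $m\le c_1tn$ for a constant $c_1$. Put $\ell=(t+1)((4c_1tn)^c+1)$. Since $\ell=\tO(n^c)$, we have $2^t\ge(2\ell)^2$ for large $n$. Also $2^t$ is polynomial in $n$.

The algorithm maintains sets $Y_j\subseteq\{0,1\}^j$ of size at most $\ell$. The set $Y_0$ contains only the empty string. For $j=1,\dots,r$ it does the following.
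\begin{enumerate}
\item Let $Z$ be the set of all one-bit extensions of strings in $Y_{j-1}$, so that $|Z|\le2\ell$.
\item Guess a $t\times j$ matrix $H$ and check that it is injective on $Z$.
\item For the circuits $C_1,\dots,C_t$ defined by $H$, guess a set $L\subseteq\{0,1\}^t$ of size at most $\ell$. Guess and check a refutation of every vector outside $L$.
\item Put $Y_j=\{z\in Z:Hz\in L\}$.
\end{enumerate}
It accepts if all checks succeed and no string in $Y_r$ satisfies $B$. The running time is polynomial in $n$.

Valid guesses always exist. A uniformly random matrix identifies two given distinct strings with probability $2^{-t}$, and $Z$ contains fewer than $(2\ell)^2\le2^t$ pairs. So some $H$ is injective on $Z$. A set $L$ as in step (3) exists by Lemma~\ref{lem:refute}. Injectivity gives $|Y_j|\le|L|\le\ell$. Thus every unsatisfiable circuit is accepted.

Suppose that $B$ has exactly one satisfying input $y^*$, and consider a computation in which all checks succeed. In round $j$, the circuit $C_i$ is satisfiable if and only if $(Hy^*_{\le j})_i=1$. Hence $b^*=Hy^*_{\le j}$, and this vector lies in $L$ by Lemma~\ref{lem:refute}. By induction, $y^*_{\le j}\in Y_j$ for all $j$. So $y^*\in Y_r$, and the computation rejects.
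\end{proof}

\begin{thm}\label{thm:sep}
\textsc{Table Lookup} lies in APX, has an L-reduction to \MSAT, and has a lifting compression of linear size. Its standard parameterization has no polynomial compression, and hence no polynomial kernel, unless $\mathrm{coNP}\subseteq\mathrm{AM}$.
\end{thm}

\begin{proof}
The first sentence follows from Lemma~\ref{lem:Lred} and Theorem~\ref{thm:main}(a).

Suppose that a polynomial compression exists. We give an Arthur--Merlin protocol for unsatisfiability. For a formula on $n$ variables, Arthur draws $O(n)$ independent circuits by Theorem~\ref{thm:vv}. Merlin must supply, for each of them, an accepting computation of the algorithm in Lemma~\ref{lem:unique}.

If the formula is unsatisfiable, then all the circuits are unsatisfiable, and Merlin succeeds. If it is satisfiable, then with probability at least $2/3$ one of the circuits has exactly one satisfying input, and Merlin fails.
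\end{proof}

The inclusion $\mathrm{coNP}\subseteq\mathrm{AM}$ collapses the polynomial hierarchy to its second level~\cite{BHZ}.

\begin{remark}
Ordinary kernels cannot replace lifting compressions in the other direction of Theorem~\ref{thm:main} either. Take a total NP search problem that has no polynomial-time algorithm, if one exists. Give value $2$ to its witnesses and value $1$ to all other candidate strings. The resulting maximization problem lies in APX and has a kernel of constant size, because its optimum is always $2$. An exact reduction to \MSAT{} with any bound on the blow-up would find witnesses in polynomial time.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Within APX, the size of a solution-lifting compression and the cost of an error-preserving reduction to \MSAT{} agree up to polylogarithmic factors. Reductions with polynomial blow-up therefore give a closure of \MSNP{} that contains \MINF, \MNP{} and \FVS. Unless $\mathrm P=\mathrm{NP}$, this closure excludes \textsc{Bin Packing}. Its members are fixed-parameter tractable and have lifting compressions of polynomial size. Unless the polynomial hierarchy collapses, they need not have ordinary polynomial kernels.

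Three questions remain. First, can the polylogarithmic factor in Theorem~\ref{thm:main}(b) be removed? Assignment testers of linear size would suffice. Second, does the closure in Corollary~\ref{cor:main}(b) have a logical description that does not mention reductions? Third, \textsc{Table Lookup} was designed for Theorem~\ref{thm:sep}. We do not know a natural problem that has a polynomial lifting compression but no polynomial kernel.

\begin{thebibliography}{99}

\bibitem{BBF}
V.~Bafna, P.~Berman, and T.~Fujito.
A 2-approximation algorithm for the undirected feedback vertex set problem.
\emph{SIAM J. Discrete Math.}, 12(3):289--297, 1999.

\bibitem{BSS}
E.~Ben-Sasson and M.~Sudan.
Short PCPs with polylog query complexity.
\emph{SIAM J. Comput.}, 38(2):551--607, 2008.

\bibitem{BHZ}
R.~B. Boppana, J.~H{\aa}stad, and S.~Zachos.
Does co-NP have short interactive proofs?
\emph{Inf. Process. Lett.}, 25(2):127--132, 1987.

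\bibitem{CaiChen}
L.~Cai and J.~Chen.
On fixed-parameter tractability and approximability of NP optimization problems.
\emph{J. Comput. Syst. Sci.}, 54(3):465--474, 1997.

\bibitem{CKST}
P.~Crescenzi, V.~Kann, R.~Silvestri, and L.~Trevisan.
Structure in approximation classes.
\emph{SIAM J. Comput.}, 28(5):1759--1782, 1999.

\bibitem{Cygan}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DvM}
H.~Dell and D.~van Melkebeek.
Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses.
\emph{J. ACM}, 61(4):23, 2014.

\bibitem{Dinur}
I.~Dinur.
The PCP theorem by gap amplification.
\emph{J. ACM}, 54(3):12, 2007.

\bibitem{Khanna}
S.~Khanna, R.~Motwani, M.~Sudan, and U.~V. Vazirani.
On syntactic versus computational views of approximability.
\emph{SIAM J. Comput.}, 28(1):164--191, 1998.

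\bibitem{KT}
P.~G. Kolaitis and M.~N. Thakur.
Approximation properties of NP minimization classes.
\emph{J. Comput. Syst. Sci.}, 50(3):391--411, 1995.

\bibitem{Kratsch}
S.~Kratsch.
Polynomial kernelizations for \MINF{} and \MNP.
In \emph{STACS}, pages 601--612, 2009.

\bibitem{LPRS}
D.~Lokshtanov, F.~Panolan, M.~S. Ramanujan, and S.~Saurabh.
Lossy kernelization.
In \emph{STOC}, pages 224--237, 2017.

\bibitem{PY}
C.~H. Papadimitriou and M.~Yannakakis.
Optimization, approximation, and complexity classes.
\emph{J. Comput. Syst. Sci.}, 43(3):425--440, 1991.

\bibitem{ShengXiao}
Z.~Sheng and M.~Xiao.
A near-linear element-kernel for $d$-Hitting Set.
arXiv:2609.06512, 2026.

\bibitem{Sivakumar}
D.~Sivakumar.
On membership comparable sets.
\emph{J. Comput. Syst. Sci.}, 59(2):270--280, 1999.

\bibitem{Spielman}
D.~A. Spielman.
Linear-time encodable and decodable error-correcting codes.
\emph{IEEE Trans. Inf. Theory}, 42(6):1723--1731, 1996.

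\bibitem{Thomasse}
S.~Thomass\'e.
A $4k^2$ kernel for feedback vertex set.
\emph{ACM Trans. Algorithms}, 6(2):32, 2010.

\bibitem{VV}
L.~G. Valiant and V.~V. Vazirani.
NP is as easy as detecting unique solutions.
\emph{Theor. Comput. Sci.}, 47:85--93, 1986.

\end{thebibliography}

\end{document}
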